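# Thermopower and Nernst–Ettingshausen effect under mutual electron–phonon drag: exact field dependence and a criterion for sign reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled kinetic equations for electrons and acoustic phonons in an isotropic conductor are reduced to one spectral formula for the thermopower and the Nernst–Ettingshausen (NE) coefficient. It holds for any degeneracy, inelasticity, drag strength and classical magnetic field. For hot degenerate electrons with quasielastic scattering, the NE coefficient is a single Lorentzian in the field, and its phonon part remains finite at complete drag. For piezoelectric scattering below the Bloch–Grüneisen temperature, the inelastic problem is solved explicitly. The NE coefficient then reverses its sign at most once, and a necessary and sufficient condition for the reversal is found.

## I. Introduction

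Thermomagnetic effects are sensitive to the exchange of momentum between electrons and phonons. In doped HgSe at 20–60 K, the thermopower $\alpha$ depends nonmonotonically on the magnetic field $H$, and the transverse NE coefficient $Q$ changes sign as $H$ grows. Both features have been attributed to mutual drag [1,2].

The theory of mutual drag goes back to Parrott and Appel [3]. Babaev, Gassym, Taş and Tomak [4] calculated $\alpha$ and $Q$ for hot degenerate electrons in weak and high fields. They treated the scattering as elastic and replaced the average drift velocity of the electrons that interact with a phonon by its Fermi-level value. This replacement loses terms of first order in the degeneracy parameter, the order at which the electronic coefficients first appear.

Kuleev [5,6] transformed the problem into Volterra equations and retained all terms linear in that parameter. Kuleev and Arapova [7] compared several solution schemes for HgSe:Fe. More recent theories of the phonon-drag NE effect [8,9] are linear in $H$ and omit the back-action of the electron drift on the phonons. Strong drag has been treated hydrodynamically in Ref. 10, and formal spectral solutions of the inelastic equation for metals are given in Ref. 11. To our knowledge, no explicit solution covers inelasticity, mutual drag and arbitrary $H$ together.

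The present paper gives such a solution and uses it to decide when $Q(H)$ reverses its sign. It also finds the phonon part of $Q$ for quasielastic scattering, which is of second order in the degeneracy parameter. The first-order electronic terms lie within the scope of Refs. 5 and 6, and no priority is claimed for them.

Section II sets up the equations, and Sec. III solves them. Longitudinal and transverse fields are treated in Secs. IV and V. Section VI summarizes the results and their limits.

## II. Theory

Consider an isotropic band $\varepsilon(p)$ with density $n$ and mass $m=p/(d\varepsilon/dp)$, coupled to phonons with $\omega=sq$. We set $\hbar=k_B=1$. In the diffusion approximation,

$$
f=f_0-\frac{\partial f_0}{\partial\varepsilon}\,\mathbf p\cdot\mathbf V(\varepsilon),\qquad
N=N_0-\frac{\partial N_0}{\partial\omega}\,\mathbf q\cdot\mathbf u(q). \tag{1}
$$

The electron average and the phonon weight are

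$$
\langle X\rangle=\frac1n\int\frac{p^3}{3\pi^2}\Big(-\frac{\partial f_0}{\partial\varepsilon}\Big)X\,d\varepsilon,\qquad
dM=\frac{q^4}{6\pi^2n}\Big(-\frac{\partial N_0}{\partial\omega}\Big)dq. \tag{2}
$$

Thus $\langle1\rangle=1$, and the current is $-en\langle\mathbf V\rangle$. We write $\tilde X=X-\langle X\rangle$ and $\|X\|^2=\langle|X|^2\rangle$.

Let $W_q$ be the transition probability factor for $\mathbf p+\mathbf q\to\mathbf p'$. For deformation and piezoelectric coupling, $W_q=W_0q^t$ with $t=1$ and $t=-1$, respectively. After the angular integrations, the transitions carry the weight

$$
d\Pi=\frac{mm'qW_q}{12\pi^4n}\,\frac{f_0(\varepsilon)[1-f_0(\varepsilon')]N_0(\omega)}{T}\,d\varepsilon\,dq, \tag{3}
$$

where $\varepsilon'=\varepsilon+\omega$ and $|p'-p|\le q\le p'+p$. For each Cartesian component of the drift velocities, the linearized collision integrals follow from the usual dissipation form [12],

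$$
\mathcal P[V,u]=\langle R_i|V|^2\rangle+\int\beta_0|u|^2dM+\int\big|\mathbf p'(V'-u)-\mathbf p\,(V-u)\big|^2d\Pi. \tag{4}
$$

Here $V'=V(\varepsilon')$, $R_i=m\nu_i(\varepsilon)$ is the impurity friction coefficient, and $\beta_0(q)>0$ is the nonelectronic phonon damping. We assume that $R_i$ is smooth, grows at most as a power, and exceeds some constant $R_*>0$.

Two situations are covered:

**(a)** Electrons and phonons have one temperature $T$, and the inelasticity is arbitrary.

**(b)** The temperatures $T_e$ and $T_{ph}$ are given and may differ, and the scattering is quasielastic. Then $p'=p$, and the second fraction in Eq. (3) becomes $(-\partial f_0/\partial\varepsilon)T_{ph}/\omega$. This is the model of Ref. 4.

Let $(AV)(q)$ be the mean of $\mathbf q\cdot(\mathbf p'V'-\mathbf pV)/q^2$ over $d\Pi$ at fixed $q$. Momentum conservation gives $A1=1$. The electronic phonon damping $\beta_e$, and the force $S[\chi]$ exerted by phonons with drift velocity $\chi(q)$, are defined by

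$$
\beta_e\,dM=q^2\!\int_\varepsilon d\Pi,\qquad
\langle V\,S[\chi]\rangle=\int\chi\,\beta_e\,(AV)\,dM. \tag{5}
$$

Vectors perpendicular to $\mathbf H$ are written as complex numbers. Put $b=eH/c$, $\beta=\beta_e+\beta_0$, $x=(\varepsilon-\zeta)/T_e$ and $E'=E+\nabla\zeta/e$. The kinetic equations are

$$
(L_0-ib)V-S[u]=-eE'-x\nabla T_e,\qquad
\beta u=\beta_eAV-\frac{s^2}{T_{ph}}\nabla T_{ph}, \tag{6}
$$

where $\langle V^*L_0V\rangle=\mathcal P[V,0]$. In particular, $L_01=R_i+S[1]$.

Using $2\mathbf q\cdot\mathbf p=p'^2-p^2-q^2$ in Eq. (5), we find

$$
S[\chi]=\frac{m}{8\pi^2p^3}\sum_\pm\int dq\,qW_q\,\chi\,m_\pm\,(q^2+p^2-p_\pm^2)\,g_\pm. \tag{7}
$$

The labels $\pm$ refer to the energies $\varepsilon\pm\omega$, and

$$
g_+=N_0+f_0(\varepsilon+\omega),\qquad g_-=N_0+1-f_0(\varepsilon-\omega).
$$

In case (b), $p_\pm=p$, $g_\pm=T_{ph}/\omega$ and $0<q<2p$. For a parabolic band in that case,

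$$
\beta_e=\frac{m^2sW_q}{2\pi^2}\,f_0\big(\varepsilon(q/2)\big). \tag{8}
$$

In case (a), Eq. (8) holds with $f_0=1$ for degenerate electrons and $q$ well below $2p_0$, where $p_0$ is the Fermi momentum.

## III. The reduced kinetic equation and its solutions

### A. General solution

Let $\eta(q)=\beta_e/\beta$. Eliminating $u$ from Eq. (6) gives

$$
(L-ib)V=-eE'-F_e\nabla T_e-F_{ph}\nabla T_{ph}, \tag{9}
$$

$$
LV=L_0V-S[\eta AV],\qquad F_e=x,\qquad F_{ph}=\frac{s^2}{T_{ph}}S[1/\beta].
$$

Since $\langle V^*LV\rangle=\min_u\mathcal P[V,u]$, the operator $L$ is self-adjoint and $L\ge R_*$. Its action on a uniform drift is explicit:

$$
K(\varepsilon)\equiv L1=R_i+S[1-\eta]. \tag{10}
$$

This function measures the loss of momentum from the combined electron–phonon system.

Define $Q_j$, for $j=e,ph$, as in Ref. 4:

$$
\mathbf E'=\sum_j\big(\alpha_j\nabla T_j-Q_j\,\mathbf H\times\nabla T_j\big)\quad\text{at zero current}.
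$$

Zero current means $\langle V\rangle=0$. On such functions, put $L_\perp V=LV-\langle LV\rangle$, as in the projection method [13]. This operator is also self-adjoint and bounded below by $R_*$.

The part of Eq. (9) with zero mean gives $V=-\sum_j(L_\perp-ib)^{-1}\tilde F_j\nabla T_j$. The mean of Eq. (9) gives $eE'=-\sum_j\langle F_j\rangle\nabla T_j-\langle\tilde KV\rangle$. Hence

$$
\alpha_j-iHQ_j=-\frac1e\Big[\langle F_j\rangle-\big\langle\tilde K\,(L_\perp-ib)^{-1}\tilde F_j\big\rangle\Big]. \tag{11}
$$

Let $\sigma_j$ be the real spectral measure of $L_\perp$ between $\tilde K$ and $\tilde F_j$. Then

$$
\alpha_j=-\frac1e\Big[\langle F_j\rangle-\int\frac{\lambda\,d\sigma_j(\lambda)}{\lambda^2+b^2}\Big],\qquad
Q_j=-\frac1c\int\frac{d\sigma_j(\lambda)}{\lambda^2+b^2}. \tag{12}
$$

Its total weight is the covariance $C_j=\langle\tilde K\tilde F_j\rangle$, which is given by quadratures through Eq. (7).

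Equations (11) and (12) involve no expansion. The next two subsections find $\sigma_j$ to leading order for a degenerate parabolic band, with Fermi energy $\zeta_0$ and $\delta=T_e/\zeta_0\ll1$. We put $r_i=d\ln R_i/d\ln\varepsilon$, which equals $-3/2$ for ionized impurities.

### B. Quasielastic scattering

In case (b), let $R_{ph}=S[1]$ and $R_0=R_i+R_{ph}=m\nu$, taken at the Fermi level. The drag parameter of Ref. 4 is $\gamma_0=S[\eta]/R_0$. With $a=(3+t)/2$, differentiation of Eq. (7) gives

$$
\frac{dS[\chi]}{dx}=\delta\Big\{-\tfrac32S[\chi]+aR_{ph}\,\chi(2p)\Big\}. \tag{13}
$$

The value $\chi(2p)$ is not slowly varying, because the damping (8) switches off across the Fermi layer. Let

$$
\Lambda=\frac{m^2sW_{2p_0}}{2\pi^2\beta_0(2p_0)},\qquad \eta_0=\frac{\Lambda}{1+\Lambda},\qquad f=\frac1{e^x+1}.
$$

At $q=2p$ we have $1-\eta=\beta_0/\beta=1/(1+\Lambda f)$. A primitive of this function with respect to $x$ is

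$$
\psi=x-\eta_0\phi,\qquad \phi=\ln\frac{1-f}{1+\Lambda f}.
$$

Integrating Eq. (13), we obtain

$$
\tilde K=\delta\,(B\tilde x+aR_{ph}\tilde\psi),\qquad
\tilde F_{ph}=\delta\,(-\tfrac32F_0\tilde x+aG\tilde\psi), \tag{14}
$$

where

$$
B=r_iR_i-\tfrac32(R_{ph}-\gamma_0R_0),\qquad F_0=F_{ph}(\zeta_0),\qquad G=\frac{s^2R_{ph}}{T_{ph}\beta_0(2p_0)}.
$$

To leading order, the average (2) is an integral over $0<f<1$. Thus $\langle x^2\rangle=\pi^2/3$ and $\langle x\ln(1-f)\rangle=\pi^2/6$. Integration by parts and Landen's dilogarithm identity give

$$
-\langle x\ln(1+\Lambda f)\rangle=\frac{\mathrm{Li}_2(-\Lambda)}{\Lambda}+\frac{\mathrm{Li}_2(\eta_0)}{\eta_0}
=\mathrm{Li}_2(\eta_0)-\frac{\ln^2(1+\Lambda)}{2\Lambda}\equiv I.
$$

The variable $e^\phi$ has density $(1+\Lambda)/(1+\Lambda e^\phi)^2$ on $(0,1)$. Therefore $\langle\phi\rangle=-\ln(1+\Lambda)/\eta_0$ and $\langle\phi^2\rangle=-2\,\mathrm{Li}_2(-\Lambda)/\eta_0$, so that $\|\tilde\phi\|^2=2I/\eta_0$. It follows that

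$$
J\equiv\langle\tilde x\tilde\psi\rangle=\frac{\pi^2}{3}-\eta_0\Big(\frac{\pi^2}{6}+I\Big),\qquad
\|\tilde\psi\|^2=\frac{\pi^2}{3(1+\Lambda)}. \tag{15}
$$

The covariances are then

$$
\begin{aligned}
C_e&=\delta\Big[\frac{\pi^2}{3}B+aR_{ph}J\Big],\\
C_{ph}&=\delta^2\Big[-\frac{\pi^2}{2}BF_0+aJ\Big(BG-\frac32R_{ph}F_0\Big)+\frac{\pi^2a^2R_{ph}G}{3(1+\Lambda)}\Big].
\end{aligned} \tag{16}
$$

It remains to locate this weight in $\lambda$. Here $L_0$ is multiplication by $R_0[1+O(\delta x)]$. The function $A\tilde K$ is the mean of $\tilde K$, with weight $-\partial f_0/\partial\varepsilon$, over energies above $\varepsilon(q/2)$. If $\varepsilon(q/2)$ lies below the Fermi layer, this mean differs from $\langle\tilde K\rangle=0$ by $O(\delta)\|\tilde K\|$. The remaining $q$ fill a fraction $O(\delta)$ of the integration range. Hence $\|(L_\perp-R_0)\tilde K\|=O(\delta)R_0\|\tilde K\|$.

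Subtracting the two Lorentzians and using $\lambda\ge R_*$, we find for every $b$

$$
\Big|\int\frac{d\sigma_j}{\lambda^2+b^2}-\frac{C_j}{R_0^2+b^2}\Big|
\le\frac{R_0+R_*}{R_*^2}\,\frac{\|(L_\perp-R_0)\tilde K\|\,\|\tilde F_j\|}{R_0^2+b^2}. \tag{17}
$$

To leading order, therefore, $\sigma_j$ is a single weight $C_j$ at $\lambda=R_0$.

### C. Inelastic scattering

In case (a), introduce

$$
\theta=\frac{T}{2p_0s},\qquad z=\frac\omega T,\qquad \xi=\tanh\frac x2,\qquad y=\coth\frac z2.
$$

The average (2) becomes $\frac12\int_{-1}^1d\xi$. The addition formula for $\tanh$ and Neumann's expansion give

$$
g_\pm=\frac{y^2-1}{2(y\pm\xi)}=\frac{y^2-1}{2}\sum_{l\ge0}(\mp1)^l(2l+1)\,\varphi_l(z)P_l(\xi). \tag{18}
$$

Here $\varphi_l(z)>0$ is the Legendre function of the second kind of argument $y$. Since $p^2-p_\pm^2=\mp2m\omega$, Eq. (7) becomes, to leading order in each parity,

$$
S[\chi]=\frac{m^2}{8\pi^2p_0^3}\sum_l(2l+1)P_l(\xi)\int_0^{2p_0}\!dq\,qW_q\chi\,(y^2-1)\varphi_l\times
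\begin{cases}q^2,&l\text{ even},\\ 2m\omega,&l\text{ odd}.\end{cases} \tag{19}
$$

We now take piezoelectric coupling, $t=-1$, with $\theta\ll1$ and $s\ll v_0$, where $v_0$ is the Fermi velocity. Then $\delta=4\theta s/v_0$ is small too, and the $z$ integrals extend to infinity.

Write $\mathbf p'V'-\mathbf pV=\mathbf p(V'-V)+\mathbf qV'$. The leading phonon term in $\langle V^*LV\rangle$ is $p_0^2\int|V'-V|^2d\Pi$. Because $q/p_0\sim\theta$ and $\mathbf p\cdot\mathbf q=m\omega-q^2/2$, all other phonon terms, including the drag operator, are of relative order $\theta^2$, $\delta$ or $(s/v_0)^2$. Mutual drag nevertheless enters at full strength through $K$ and $F_{ph}$.

For $x'=x+z$ we have the identity

$$
f_0(1-f_0')N_0\,dx\,dx'=\frac{dx\,dx'}{8\cosh\frac x2\cosh\frac{x'}2\sinh\frac z2}=\frac{d\xi\,d\xi'}{2(\xi'-\xi)}.
$$

Since $qW_q$ is constant, it follows that

$$
LV=R_iV+\frac\Gamma2\int_{-1}^1\frac{V(\xi)-V(\xi')}{|\xi-\xi'|}\,d\xi',\qquad
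\Gamma=\frac{m^2W_0T}{2\pi^2p_0s}. \tag{20}
$$

This integral operator is known from slender-body hydrodynamics [14]. It is symmetric and maps $\xi^l$ to $2h_l\xi^l$ plus lower powers, where $h_l=\sum_{k=1}^l1/k$. Its eigenfunctions are therefore the Legendre polynomials, and

$$
L_\perp P_l=\lambda_lP_l,\qquad \lambda_l=R_i+\Gamma h_l,\qquad l\ge1. \tag{21}
$$

The role of this diagonalization is like that of the exact solution for Fermi-liquid collisions [15], although the kernel is different.

In the variable $z$, Legendre's equation reads $4\varphi_l''=l(l+1)(y^2-1)\varphi_l$. Also $\varphi_l\propto z^{l+1}$ at small $z$, and $\varphi_l\simeq z/2-h_l$ at large $z$. Hence

$$
w_l(z)=\tfrac12\,l(l+1)(y^2-1)\varphi_l=2\varphi_l'' \tag{22}
$$

is a probability density on $z>0$. We denote its averages by $[\,\cdot\,]_l$. Integration by parts gives $[z]_l=2h_l$.

Put $X_l=2(2l+1)/[l(l+1)]$, so that $x=\sum_{l\ \rm odd}X_lP_l$. The coefficient of $P_l$ in Eq. (19) is

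$$
X_l\Gamma\theta^2[\chi z^2]_l\quad(l\text{ even}),\qquad
\tfrac14X_l\Gamma\delta\,[\chi z]_l\quad(l\text{ odd}). \tag{23}
$$

For $K$ we insert $\chi=1-\eta$ and add the impurity term $r_iR_i\delta x$. For $F_{ph}$ we insert $\chi=s^2/(T\beta)=2\theta\eta z/\Gamma$, which follows from Eq. (8). The odd part of $F_{ph}$ is smaller than $F_e$ by a factor $\theta\delta$ and can be dropped.

With $D_l=X_l^2/(2l+1)=4(2l+1)/[l^2(l+1)^2]$, the weights of $\sigma_e+\sigma_{ph}$ at the points $\lambda_l$ are

$$
\sigma_l=\begin{cases}
D_l\,\delta\,\big\{r_iR_i+\tfrac14\Gamma\,[(1-\eta)z]_l\big\},&l\text{ odd (diffusion)},\\[3pt]
2D_l\,\Gamma\theta^5\,[\eta z^3]_l\,[(1-\eta)z^2]_l,&l\text{ even (phonon drag)}.
\end{cases} \tag{24}
$$

The corrections to $L$ and to the weight (2) that mix the parities are $O(\delta)$. They contribute terms of order $\delta\theta^2\Gamma$ and $\delta^2\theta^3(R_i+\Gamma)$, which are small compared with the odd terms retained.

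Finally, $\varphi_l\le\varphi_0=z/2$ bounds the tail of $w_l$ and gives $[z^k]_l=O(\ln^kl)$. Since $D_l=O(l^{-3})$, all series below converge.

## IV. Thermopower in longitudinal magnetic field

For $\nabla T\parallel\mathbf H$ the Lorentz force drops out, and Eq. (12) applies with $b=0$. The mean $\langle F_e\rangle$ is the entropy per electron, equal to $\pi^2\delta/2$ for a degenerate parabolic band. Equation (5) gives $\langle F_{ph}\rangle=(s^2/T_{ph})\int\eta\,dM$.

For quasielastic scattering, to leading order in each part,

$$
\alpha_e=-\frac1e\Big(\frac{\pi^2}{2}\delta-\frac{C_e}{R_0}\Big),\qquad \alpha_{ph}=-\frac{F_0}{e}. \tag{25}
$$

Without drag, $C_e=\pi^2\delta rR_0/3$, where $\nu\propto\varepsilon^r$, and the usual result is recovered.

Complete drag provides a test. As $R_i$ and $\beta_0$ tend to zero, $K\to0$, so $-e\alpha_e$ must approach the entropy per electron. Equation (25) has this limit, because $B\to0$ and $J=O(\Lambda^{-1}\ln^2\Lambda)$. Equation (34) of Ref. 4 gives instead $\pi^2\delta(\frac12-r)/6$.

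For inelastic piezoelectric scattering,

$$
\alpha=-\frac1e\Big[\frac{\pi^2}{2}\delta+\theta^3\!\int_0^\infty\!\frac{\eta z^4\,dz}{\sinh^2(z/2)}-\sum_{l\ge1}\frac{\sigma_l}{\lambda_l}\Big]. \tag{26}
$$

For $R_i\to0$ and $\eta=0$, the relations $[z]_l=2h_l$ and $\sum_{\rm odd}D_l=\pi^2/3$ give $\alpha=-\pi^2\delta/(3e)$. This is the known low-temperature value for a pure metal [16].

## V. Thermopower and Nernst–Ettingshausen effect in transverse magnetic field

Three consequences of Eq. (12) hold for any degeneracy and inelasticity.

First, integration over the field at fixed temperatures gives

$$
\int_0^\infty Q_j\,dH=\frac\pi2\,[\alpha_j(\infty)-\alpha_j(0)]. \tag{27}
$$

This is a thermoelectric analogue of McClure's dispersion relations for the magnetoconductivity [17].

Second, $Q_j\to-cC_j/(eH)^2$ at high field.

Third, suppose that $\beta_0$ and $R_i$ are constants, as for boundary-limited phonons and neutral impurities in a parabolic band. Then $1-\eta=\beta_0/\beta$ implies $\tilde F_{ph}=(s^2/T_{ph}\beta_0)\tilde K$. The measure $\sigma_{ph}$ is nonnegative, and $Q_{ph}\le0$ at every field.

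### The quasielastic case

From Sec. III B,

$$
Q_j=-\frac{C_j}{c\,(R_0^2+b^2)},\qquad
\alpha_j(H)-\alpha_j(0)=-\frac{C_j}{eR_0}\,\frac{b^2}{R_0^2+b^2}, \tag{28}
$$

with $C_j$ given by Eq. (16). Without drag, Eq. (28) reproduces the weak-field and high-field NE coefficients of Ref. 4. With drag, it differs in three ways.

The field scale is set by the full collision frequency $\nu$, rather than by $\nu(1-\gamma_0)$. At zero current the mean electron drift vanishes, so the electrons entrain almost no phonons.

The same coefficient $C_j$ governs weak and high fields. By Eq. (17), **mutual drag cannot reverse the sign of $Q$ with increasing field**, except near an accidental zero of the covariance, where $|C|=O(\delta)\|\tilde K\|\|\tilde F\|$. This applies to each part and to any fixed combination of them. The reversal implied by Eqs. (38) and (48) of Ref. 4, for $r=-1/2$ and $2/9<\gamma_0<2/5$, does not occur.

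The phonon part does not vanish at complete drag. Let $R_i\to0$ and then $\Lambda\to\infty$, after the degenerate limit has been taken. Then $B=O(1/\Lambda)$ and $G=O(\Lambda)$, so only the last term of $C_{ph}$ survives. Equations (7) and (8) give $G/(1+\Lambda)\to2/a$. With the mobility $\mu=e/R_0$,

$$
Q_{ph}\to-\frac{\pi^2(3+t)}{3}\,\frac{\mu}{ec}\,\frac{(T_e/\zeta_0)^2}{1+(\mu H/c)^2}. \tag{29}
$$

Reference 4 finds zero in this limit. The finite value comes from phonons with $q$ slightly above $2p_0$. Few electrons can absorb them, but their lifetime is correspondingly long.

### The inelastic case

For any coupling, let $\delta\to0$ at fixed $\theta$. Equation (19) shows that $\tilde K$ and $\tilde F_{ph}$ then contain only even Legendre components, all with positive coefficients. Thus $C_{ph}>0$ already at zeroth order in the degeneracy, and $Q_{ph}<0$ at high field for every $\beta_0(q)$. For $\theta\gg1$ this contribution is $O(\theta^{-4})$, since $\varphi_2/\varphi_0=O(z^2)$. The elastic expression for $C_{ph}$ therefore requires $\theta^{-2}\ll\delta$.

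For piezoelectric coupling at $\theta\ll1$, the complete field dependence is

$$
Q=-\frac1c\sum_{l\ge1}\frac{\sigma_l}{\lambda_l^2+b^2},\qquad
\alpha(H)-\alpha(0)=-\frac1e\sum_{l\ge1}\frac{\sigma_l\,b^2}{\lambda_l(\lambda_l^2+b^2)}, \tag{30}
$$

with Eqs. (21) and (24). If $r_i\ge0$, every weight is nonnegative. Then $Q<0$ at all fields and $\alpha$ is monotonic.

Now let $r_i<0$, and assume that $\beta_0(q)$ is nondecreasing. This includes boundary, phonon–phonon and Rayleigh scattering. Let $\sigma_l^+\ge0$ denote the weight (24) without the term $r_iR_i$. With $Y=b^2$, define

$$
D(Y)=\sum_{l\ \rm odd}\frac{D_l}{\lambda_l^2+Y},\qquad
\Phi(Y)=\frac1{D(Y)}\sum_{l\ge1}\frac{\sigma_l^+}{\lambda_l^2+Y}.
$$

Then

$$
Q=\frac{D(Y)}{c}\,\big\{\delta|r_i|R_i-\Phi(Y)\big\}. \tag{31}
$$

We show that $\Phi$ is strictly increasing.

*Odd terms.* For $k>l$, the Wronskian $\varphi_l\varphi_k'-\varphi_k\varphi_l'$ vanishes at $z=0$. Its derivative is positive by Legendre's equation. Hence $w_k/w_l$ increases with $z$, and the average of an increasing function is larger under $w_k$ than under $w_l$.

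Because $\beta_e\propto1/q$, the function $(1-\eta)z$ is increasing. So $\sigma_l^+/D_l$ increases along odd $l$. The odd part of $\Phi$ is the mean of this sequence with weights $D_l/(\lambda_l^2+Y)$. Its derivative is minus the covariance of that sequence with the decreasing sequence $1/(\lambda_l^2+Y)$, and is therefore positive.

*Even terms.* Let $U(Y)=\sum_{\rm even}\sigma_l^+/(\lambda_l^2+Y)$. A bar will denote the mean over odd $l$ with weights $3D_l/\pi^2$. Since $\lambda_l\ge\lambda_2$ for even $l$, and by the Cauchy–Schwarz and Jensen inequalities,

$$
-\frac{U'}{U}\le\frac1{\lambda_2^2+Y},\qquad
-\frac{D'}{D}\ge\overline{(\lambda^2+Y)^{-1}}\ge\frac1{\overline{\lambda^2}+Y}.
$$

Thus $U/D$ increases if $\overline{\lambda^2}<\lambda_2^2$. The Cauchy–Schwarz inequality gives $h_l^2\le2l$, and so $D_lh_l^2\le16/[l(l+1)]$. Separating the term $l=1$,

$$
\sum_{l\ \rm odd}D_lh_l^2\le3+16\big(\ln2-\tfrac12\big)<6.1<\frac94\cdot\frac{\pi^2}{3}. \tag{32}
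$$

Therefore $\overline{h^2}<9/4=h_2^2$, which implies $\overline{\lambda^2}<\lambda_2^2$. This completes the proof.

It follows that **the NE coefficient (30) has at most one zero, and it reverses its sign if and only if**

$$
\frac{\sum_l\sigma_l^+\lambda_l^{-2}}{\sum_{\rm odd}D_l\lambda_l^{-2}}\;<\;\delta|r_i|R_i\;<\;\frac3{\pi^2}\sum_l\sigma_l^+. \tag{33}
$$

The two bounds are $\Phi(0)$ and $\Phi(\infty)$. The reversal is always from $Q>0$ at weak field to $Q<0$ at high field.

The condition can be met at any drag strength. The upper bound does not depend on $R_i$, while the lower bound is continuous in $R_i$ and strictly smaller. Hence Eq. (33) holds on an interval of $R_i$ immediately below $\Phi(\infty)/(\delta|r_i|)$.

**Whenever the reversal occurs, $\alpha(H)$ passes through a maximum.** To see this, put

$$
\Phi_k=\frac{\sum_l\sigma_l^+\lambda_l^k}{\sum_{\rm odd}D_l\lambda_l^k}.
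$$

For $k\le0$, we have $\Phi_{k+1}\ge\Phi_k$. The odd part grows by the same covariance argument as above. In the even part, the numerator is multiplied by at least $\lambda_2$, and the denominator by at most $\bar\lambda<\lambda_2$.

Equation (33) states that $\Phi_{-2}<\delta|r_i|R_i<\Phi_0$. It therefore implies $\Phi_{-3}<\delta|r_i|R_i<\Phi_1$, that is,

$$
\sum_l\sigma_l\lambda_l^{-3}<0<\sum_l\sigma_l\lambda_l.
$$

Since $d\alpha/dY=-e^{-1}\sum_l\sigma_l\lambda_l/(\lambda_l^2+Y)^2$, the thermopower rises at weak field and falls at high field.

## VI. Conclusion

The thermopower and NE coefficient under mutual drag are given exactly by Eq. (12). For quasielastic scattering of hot degenerate electrons, this formula reduces to one Lorentzian with the coefficients (16). Mutual drag then produces no generic sign reversal with field, and the phonon part retains the finite value (29) at complete drag.

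Inelasticity splits the single relaxation rate into a spectrum. For piezoelectric coupling at low temperature, the rates are given by harmonic numbers and the weights by Eq. (24). The NE coefficient reverses exactly once under condition (33), and never otherwise. The reversal is accompanied by a maximum of the thermopower.

These results concern an isotropic model in nonquantizing fields, with no transverse temperature gradient. The explicit formulas are leading terms in the small parameters stated, and criterion (33) is proved for the leading-order series. The piezoelectric solution also requires the screening momentum to be small compared with $T/s$. For deformation coupling at $\theta\lesssim1$, the general results hold, but the spectrum has not been found explicitly. We do not claim that the piezoelectric regime describes the HgSe samples of Refs. 1 and 2.

## References

1. I. I. Lyapilin and K. M. Bikkin, Semiconductors **33**, 648 (1999).
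2. K. M. Bikkin, A. T. Lonchakov and I. I. Lyapilin, Phys. Solid State **42**, 207 (2000).
3. J. E. Parrott, Proc. Phys. Soc. B **70**, 590 (1957); J. Appel, Z. Naturforsch. **12a**, 410 (1957).
4. M. M. Babaev, T. M. Gassym, M. Taş and M. Tomak, arXiv:cond-mat/0107058.
5. I. G. Kuleev, Fiz. Tverd. Tela **42**, No. 3 (2000).
6. I. G. Kuleev, Fiz. Tverd. Tela **42**, No. 6 (2000).
7. I. G. Kuleev and I. Yu. Arapova, Fiz. Tekh. Poluprovodn. **34**, No. 8 (2000).
8. R. Masuki, T. Nomoto and R. Arita, arXiv:2010.11001.
9. J. Endo, H. Matsuura and M. Ogata, Phys. Rev. B **110**, 205121 (2024).
10. A. Levchenko and J. Schmalian, arXiv:2005.09694.
11. J. Amarel, D. Belitz and T. R. Kirkpatrick, arXiv:2009.03234.
12. J. M. Ziman, *Electrons and Phonons* (Clarendon, Oxford, 1960).
13. H. Mori, Prog. Theor. Phys. **33**, 423 (1965); W. Götze and P. Wölfle, Phys. Rev. B **6**, 1226 (1972).
14. E. O. Tuck, J. Fluid Mech. **18**, 619 (1964); Th. Götz and A. Unterreiter, J. Integral Equations Appl. **12**, No. 3 (2000).
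15. G. A. Brooker and J. Sykes, Phys. Rev. Lett. **21**, 279 (1968); H. H. Jensen, H. Smith and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).
16. A. H. Wilson, *The Theory of Metals*, 2nd ed. (Cambridge University Press, 1953).
17. J. W. McClure, Phys. Rev. **101**, 1642 (1956); **112**, 715 (1958).
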